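\documentclass{amsart}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The long neck principle via index theory on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
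We give a short proof of Cecchini's long neck principle for compact Riemannian spin manifolds with boundary, with the sharp constant and in all dimensions.
We extend the metric arbitrarily to the double and compare two twisted Dirac operators by means of a potential, which is so large on the added half that the curvature there does not matter.
The only index theorem used is that of Atiyah and Singer.
No boundary value problem, noncompact analysis, gluing formula or spectral flow is needed, and one argument covers even and odd dimensions.
\end{abstract}

\maketitle

\section{Introduction and main results}

On a closed spin manifold, the Lichnerowicz formula and the Atiyah--Singer theorem turn lower bounds for the scalar curvature into topological restrictions.
A sharp instance is due to Llarull~\cite{Lla98}: in dimension $n$, the bound $\scal\geq n(n-1)$ excludes strictly area decreasing maps of nonzero degree to the unit sphere $S^n$.

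This fails for manifolds with boundary.
Gromov~\cite{Gro23} asked whether it becomes true again when the map is locally constant on a wide enough neighborhood of the boundary, and Cecchini~\cite{Ce20} proved that it does in the spin case.
His proof, like the later ones, relies on index theory for manifolds that are not closed.
The aim of this note is to show that the classical theory on closed manifolds is enough.

\subsection{The long neck principle}
For a smooth map $f$ from a Riemannian manifold to a unit sphere, set
\[
    a_f(x)\coloneqq\max\bigl\{\abs{\dd f_x(v)\wedge\dd f_x(w)}: v,w\text{ orthonormal}\bigr\}.
\]
The map is \emph{strictly area decreasing} if there is an $\epsilon<1$ with $\abs{f^*\omega}\leq\epsilon\abs{\omega}$ for all two-forms $\omega$.
In that case $a_f\leq\epsilon$.
If $X$ is a compact oriented $n$-manifold, $n\geq2$, and $f\colon X\to S^n$ is locally constant near $\partial X$, then $\deg(f)$ is the integral over $X$ of the pullback of the normalized volume form.

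The following is the main theorem of~\cite{Ce20}.

\begin{thmx}\label{T:A}
Let $f\colon X\to S^n$ be a smooth strictly area decreasing map on a compact $n$-dimensional Riemannian spin manifold $(X,g)$ with boundary.
Assume that $\scal_g\geq\sigma$ on $X$ for a constant $\sigma>0$, that $\scal_g\geq n(n-1)$ on $\supp(\dd f)$, and that
\[
    \dist\bigl(\supp(\dd f),\partial X\bigr)>\pi\sqrt{\frac{n-1}{n\sigma}}.
\]
Then $f$ has degree zero.
\end{thmx}

\begin{remark}
For odd $n$, \cite[Theorem~A]{Ce20} also requires $f$ to take a single value near $\partial X$.
Shi~\cite{Shi25} removed this hypothesis, and we do not need it either.
We do not discuss the theorems of~\cite{Ce20} that involve the Rosenberg index.
\end{remark}

\subsection{A comparison theorem on closed manifolds}
For a smooth map $f$ from an $n$-dimensional Riemannian manifold $(M,g)$ to $S^n$, put
\[
    \kappa_f\coloneqq\frac{n}{4(n-1)}\bigl(\scal_g-n(n-1)a_f\bigr).
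\]
We deduce Theorem~\ref{T:A} from a statement in which no boundary appears.

\begin{thmx}\label{T:B}
Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n\geq2$.
Let $\phi\colon M\to\RR$ be a Lipschitz function, and let $f_0,f_1\colon M\to S^n$ be smooth maps that agree on a neighborhood of $\supp(\phi)$.
Assume that, for some $\delta>0$,
\begin{equation}\label{E:Phi}
    \Phi_j\coloneqq\kappa_{f_j}+\phi^2-\abs{\dd\phi}\geq\delta\qquad\text{almost everywhere, for }j=0,1.
\end{equation}
Then $\deg(f_0)=\deg(f_1)$.
\end{thmx}

To obtain Theorem~\ref{T:A}, we take for $M$ the double of $X$ with any metric extending $g$.
Positive scalar curvature allows $\phi$ to grow along the neck like a tangent function.
If the neck is long, $\phi$ can reach any prescribed value at $\partial X$.
We keep it constant on the other half of $M$, where $\phi^2$ then outweighs the curvature.

A small conformal change in addition gives the borderline case.
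For area nonincreasing maps, this case is due to Cecchini and Zeidler~\cite{CZ24} in even dimensions and to Shi~\cite{Shi25} in odd dimensions; see also~\cite{CS26}.

\begin{thmx}\label{T:C}
Let $(X,g)$ be a compact connected Riemannian spin manifold of dimension $n\geq2$ with nonempty boundary, and let $f\colon X\to S^n$ be smooth.
Assume that $\scal_g\geq n(n-1)a_f$ on $\supp(\dd f)$, that $\scal_g\geq\sigma>0$ on its complement, and that $\dist(\supp(\dd f),\partial X)\geq\pi\sqrt{(n-1)/(n\sigma)}$.
Then $f$ has degree zero.
\end{thmx}

\subsection{Relation to earlier work}
The proof in~\cite{Ce20} takes place on the incomplete manifold $X\setminus\partial X$.
It rescales the Dirac operator to make it essentially self-adjoint and computes its index by cutting and pasting.
The closest proof to ours is the simpler one of Cecchini and Zeidler~\cite{CZ24}, for even $n$.
They pose an elliptic boundary value problem on $X$ and then identify its index with an index on the double.
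Shi~\cite{Shi25} treats odd $n$ by means of a splitting formula for the spectral flow of such boundary value problems.
Both papers also obtain refinements involving mean curvature, which we do not recover.
Chen and Su~\cite{CS26} derive a foliated version from an estimate on complete noncompact manifolds.

The ingredients below are known.
Comparing two bundles that agree outside a compact set goes back to Gromov and Lawson~\cite{GL83}.
Coupling them by a potential is done in~\cite{Zha20,Ce20}, the tangent profile is used in~\cite{Ce20}, and Lipschitz potentials are used in~\cite{CZ24}.
The curvature estimate combines those of Llarull~\cite{Lla98} and Friedrich~\cite{Fr80}.
The product with a long circle is Llarull's device; see also~\cite{Zha20} and, for the separate treatment of the circle direction, compare~\cite{BBHW24}.
Extending the metric arbitrarily and letting the potential dominate on the extension is an idea found in~\cite{Zei20,WXY21}, where the extension is noncompact.
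Li, Su, Wang and Zhang~\cite{LSWZ24} prove a noncompact Llarull theorem on a closed glued manifold, using $\eta$-invariants and extending the map along curves, and they remark that their methods combine with those of~\cite{Ce20}.
Finally, Theorem~\ref{T:B} is close in spirit to Xie's quantitative relative index theorem~\cite{Xie21}, which compares operators on closed manifolds with a nonsharp constant.

What this note adds is the arrangement of these ideas into Theorem~\ref{T:B}.
The operator that we estimate is a bounded perturbation of a Dirac operator on a closed manifold.
Its self-adjointness, its Fredholm property and the value of its index are therefore immediate, and the parts of~\cite{Ce20,CZ24,Shi25} that establish the corresponding facts are not needed.

Section~\ref{S:closed} contains the proof of Theorem~\ref{T:B}.
In Section~\ref{S:neck}, we deduce Theorems~\ref{T:A} and~\ref{T:C}.

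\section{Two Dirac operators on a closed manifold}\label{S:closed}
In this section, $M$, $f_0$, $f_1$ and $\phi$ are as in Theorem~\ref{T:B}.
In Subsection~\ref{SS:index}, we express $\deg(f_1)-\deg(f_0)$ as the difference of the indices of two Dirac operators.
We estimate these operators in Subsection~\ref{SS:estimate} and couple them through $\phi$ in Subsection~\ref{SS:B}.
The facts about Dirac operators that we quote are all in~\cite{LM89}.

\subsection{The degree as an index}\label{SS:index}
Let $T$ be a point if $n$ is even, and the circle $\RR/2\pi\ZZ$ if $n$ is odd.
Then $m\coloneqq n+\dim T$ is even.

\begin{lemma}\label{L:h}
There is a smooth map $h\colon S^n\times T\to S^m$ of degree $\pm1$ such that $h(\cdot,t)$ is $1$-Lipschitz for every $t\in T$.
\end{lemma}

\begin{proof}
For even $n$, take the identity.
For odd $n$, fix $p\in S^n$ and a smooth nondecreasing function $\theta\colon[0,2\pi]\to[0,2\pi]$ that equals $0$, $\pi$, $2\pi$ near $0$, $\pi$, $2\pi$ respectively.
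Set
\[
    h(x,t)\coloneqq
    \begin{cases}
        \bigl(x\sin\theta(t),\cos\theta(t)\bigr),&0\leq t\leq\pi,\\
        \bigl(p\sin\theta(t),\cos\theta(t)\bigr),&\pi\leq t\leq2\pi.
    \end{cases}
\]
This map is smooth, and $1$-Lipschitz in $x$.
A regular value off the great circle through $(p,0)$ and $(0,1)$ has exactly one preimage.
\end{proof}

Let $\Sigma=\Sigma^+\oplus\Sigma^-$ be the complex spinor bundle of $S^m$, and write $\cc$ for Clifford multiplication.
The curvature of $\Sigma$ is $R^\Sigma(v,w)=\frac14[\cc(w),\cc(v)]$, so its operator norm is
\begin{equation}\label{E:sphere}
    \abs{R^\Sigma(v,w)}=\tfrac12\abs{v\wedge w}.
\end{equation}
The bundle $\Sigma$ is trivial, and $\ch(\Sigma^+)-\ch(\Sigma^-)$ is, up to sign, the Euler class of $S^m$.
Hence $\int_{S^m}\ch(\Sigma^+)=\pm1$.

Let $N\coloneqq M\times T$.
For odd $n$, give $N$ the metric $g+r^2\dd t^2$, where $r>0$ will be chosen later.
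Functions on $M$ are also regarded as functions on $N$.
Let $S=S^+\oplus S^-$ be the complex spinor bundle of $N$.
For $j=0,1$, set
\[
    F_j\coloneqq h\circ(f_j\times\id_T)\colon N\to S^m,\qquad E_j\coloneqq F_j^*\Sigma^+,
\]
and let $D_j$ be the Dirac operator on $S\otimes E_j$ defined by the pullback connection.
By the Atiyah--Singer theorem,
\[
    \ind(D_j^+)=\int_N\hat A(N)\ch(E_j)=\rank(\Sigma^+)\int_N\hat A(N)\pm\deg(F_j),
\]
with a sign that does not depend on $j$.
Therefore
\begin{equation}\label{E:index}
    \ind(D_1^+)-\ind(D_0^+)=\pm\bigl(\deg(f_1)-\deg(f_0)\bigr).
\end{equation}

\subsection{A Lichnerowicz-type inequality}\label{SS:estimate}
We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the $L^2$-norm and the $L^2$-inner product on $N$.

\begin{lemma}\label{L:estimate}
There is a constant $C\geq0$, independent of $r$ and equal to zero for even $n$, such that for $j=0,1$ and all smooth sections $u$ of $S\otimes E_j$,
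\[
    \norm{D_ju}^2\geq\int_N\Bigl(\kappa_{f_j}-\frac Cr\Bigr)\abs{u}^2.
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be a local orthonormal frame of $M$, and let $D'\coloneqq\sum_{i=1}^n\cc(e_i)\nabla_{e_i}$ be the part of $D_j$ along $M$.
The Lichnerowicz formula on the slices $M\times\{t\}$, integrated over $T$, reads
\[
    \norm{D'u}^2=\int_N\sum_{i=1}^n\abs{\nabla_{e_i}u}^2+\frac14(\scal_gu,u)+(\mathcal Ru,u),
\]
where $\mathcal R=\sum_{1\leq i<k\leq n}\cc(e_i)\cc(e_k)R^{E_j}(e_i,e_k)$.
By~\eqref{E:sphere} and Lemma~\ref{L:h}, each of these $n(n-1)/2$ summands has norm at most $a_{f_j}/2$.
By the Cauchy--Schwarz inequality, $\abs{D'u}^2\leq n\sum_i\abs{\nabla_{e_i}u}^2$.
Thus
\[
    \Bigl(1-\frac1n\Bigr)\norm{D'u}^2\geq\frac14\int_N\bigl(\scal_g-n(n-1)a_{f_j}\bigr)\abs{u}^2,
\]
that is, $\norm{D'u}^2\geq\int_N\kappa_{f_j}\abs{u}^2$.
For even $n$ we have $D_j=D'$, and the proof is complete.

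For odd $n$ we have $D_j=D'+Q$, where $Q\coloneqq\cc(e_0)\nabla_{e_0}$ and $e_0\coloneqq r^{-1}\partial_t$.
Both $D'$ and $Q$ are formally self-adjoint.
Since the metric is a product,
\[
    D'Q+QD'=\frac1r\sum_{i=1}^n\cc(e_i)\cc(e_0)R^{E_j}(e_i,\partial_t).
\]
The connection on $E_j$ does not depend on $r$, so this endomorphism has norm at most $C/r$.
Hence $\norm{D_ju}^2\geq\norm{D'u}^2+\norm{Qu}^2-(C/r)\norm{u}^2$, and the lemma follows.
\end{proof}

\begin{remark}
It matters that the estimate is made on the slices.
Applying the even-dimensional case of Theorem~\ref{T:A} to $X\times S^1$ would replace $n$ by $n+1$, and so increase both the required curvature and the required length.
\end{remark}

\subsection{Proof of Theorem~\ref{T:B}}\label{SS:B}
Fix $r$ with $C/r\leq\delta/2$.
The bundles $E_0$ and $E_1$ coincide, together with their metrics and connections, near $\supp(\phi)\times T$.
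Multiplication by $\phi$ therefore maps each of $S\otimes E_0$ and $S\otimes E_1$ to the other, and we can define
\[
    B\coloneqq\begin{pmatrix}D_1&\phi\\ \phi&-D_0\end{pmatrix}
    \qquad\text{on}\qquad W\coloneqq(S\otimes E_1)\oplus(S\otimes E_0).
\]
Let $w=u\oplus v$ be a smooth section of $W$.
Since $\phi$ is Lipschitz, $\phi v$ lies in the Sobolev space $H^1$, and $D_1(\phi v)=\cc(\dd\phi)v+\phi D_0v$.
It follows that $(D_1u,\phi v)-(\phi u,D_0v)=(u,\cc(\dd\phi)v)$.
Using this identity, then Lemma~\ref{L:estimate}, and finally~\eqref{E:Phi}, we get
\begin{align*}
    \norm{Bw}^2
    &=\norm{D_1u}^2+\norm{D_0v}^2+\norm{\phi u}^2+\norm{\phi v}^2+2\operatorname{Re}\,(u,\cc(\dd\phi)v)\\
    &\geq\norm{D_1u}^2+\norm{D_0v}^2+\int_N\bigl(\phi^2-\abs{\dd\phi}\bigr)\bigl(\abs{u}^2+\abs{v}^2\bigr)\\
    &\geq\int_N\Bigl(\Phi_1-\frac Cr\Bigr)\abs{u}^2+\int_N\Bigl(\Phi_0-\frac Cr\Bigr)\abs{v}^2
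    \geq\frac\delta2\norm{w}^2.
\end{align*}
By density, $\norm{Bw}^2\geq(\delta/2)\norm{w}^2$ for all $w\in H^1(W)$.
As $N$ is closed, $D_1\oplus(-D_0)$ is self-adjoint with domain $H^1(W)$, and so is its bounded symmetric perturbation $B$.
The estimate thus shows that $B\colon H^1(W)\to L^2(W)$ is bijective.

The operator $B$ interchanges the sections of
\[
    W^+\coloneqq(S^+\otimes E_1)\oplus(S^-\otimes E_0)\quad\text{and}\quad
    W^-\coloneqq(S^-\otimes E_1)\oplus(S^+\otimes E_0),
\]
so it restricts to a bijection $H^1(W^+)\to L^2(W^-)$.
By the Rellich lemma, this bijection differs from $D_1^+\oplus(-D_0^-)$ by a compact operator.
Hence
\[
    0=\ind(D_1^+)+\ind(D_0^-)=\ind(D_1^+)-\ind(D_0^+),
\]
and~\eqref{E:index} gives $\deg(f_0)=\deg(f_1)$.
\qed

\section{The long neck problem}\label{S:neck}
In Subsection~\ref{SS:double}, we construct two maps and a potential on the double of $X$.
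We apply Theorem~\ref{T:B} to them in Subsections~\ref{SS:A} and~\ref{SS:C}.
Throughout, we use the notation
\[
    K\coloneqq\supp(\dd f),\qquad
    \lambda_0\coloneqq\sqrt{\frac{n\sigma}{4(n-1)}},\qquad\text{so that}\qquad
    \frac{\pi}{2\lambda_0}=\pi\sqrt{\frac{n-1}{n\sigma}}.
\]

\subsection{Maps and potentials on the double}\label{SS:double}
Let $(X,g)$ be a compact connected Riemannian spin manifold of dimension $n\geq2$ with nonempty boundary, and let $f\colon X\to S^n$ be smooth.
Suppose that $\scal_g\geq\sigma$ on $X\setminus K$, and let $d$ be a real number with $0<d\leq\dist(K,\partial X)$.

The double $M\coloneqq X\cup_{\partial X}X^-$ is a closed connected spin manifold.
Extend $g$ in any way to a smooth metric on $M$, still denoted by $g$, and set
\[
    \tau\coloneqq\dist(\cdot,X^-),\qquad U\coloneqq\{\tau<d\}.
\]
A path from a point of $X$ to $X^-$ stays in $X$ until it first meets $\partial X$.
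So on $X$ the function $\tau$ is the distance from $\partial X$ measured within $X$.
In particular, the open set $U$ is disjoint from $K$.

\begin{lemma}\label{L:maps}
There are smooth maps $f_0,f_1\colon M\to S^n$ that agree on $U$ and satisfy
\begin{enumerate}
    \item $a_{f_0}=0$ on $M$ and $\deg(f_0)=0$;
    \item $f_1=f$ on $X$ and $\deg(f_1)=\deg(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $U\cap X$ is joined to $\partial X$ by a path in $U\cap X$, where $\dd f=0$.
Hence $f(U\cap X)=f(\partial X)$, and this is a finite set $P$.
Choose a linear function $\ell$ on $\RR^{n+1}$ that is injective on $P$, and a smooth curve $\gamma\colon\RR\to S^n$ with $\gamma(\ell(p))=p$ for all $p\in P$.
Then $\gamma\circ\ell\circ f$ has rank at most one and equals $f$ on $U\cap X$.

Let $f_0$ be $\gamma\circ\ell\circ f$ on both copies of $X$.
Let $f_1$ be $f$ on $X$ and $f_0$ on $X^-$.
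These maps agree on $U$, and they are smooth because they are locally constant near $\partial X$.
Since $f_0$ has rank at most one, it pulls back every form of degree at least two to zero.
This gives the assertions about $a_{f_0}$ and the degrees.
\end{proof}

\begin{lemma}\label{L:potential}
Let $\lambda\coloneqq\pi/(2d)$.
There is a Lipschitz function $\phi\geq0$ on $M$, with support in $U$, such that the functions $\Phi_0,\Phi_1$ defined in~\eqref{E:Phi} satisfy, almost everywhere,
\[
    \Phi_j\geq\kappa_f\ \text{ on }K,\qquad
    \Phi_j\geq\lambda_0^2-\lambda^2\ \text{ on }X\setminus K,\qquad
    \Phi_j\geq1\ \text{ on }M\setminus X.
\]
\end{lemma}

\begin{proof}
For $0<b<d$, set
\[
    \phi\coloneqq\lambda\tan\bigl(\lambda\max\{b-\tau,0\}\bigr).
\]
Since $\lambda b<\pi/2$, this function is Lipschitz.
Its support lies in $\{\tau\leq b\}\subset U$.
Thus $\phi$ vanishes near $K$, and on $K$ we have $\Phi_j=\kappa_{f_j}\geq\kappa_f$.

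Since $\tau$ is $1$-Lipschitz, $\abs{\dd\phi}\leq\lambda^2+\phi^2$ almost everywhere.
On $X\setminus K$ we have $a_{f_j}=0$ and hence $\kappa_{f_j}\geq\lambda_0^2$.
This gives the second inequality.

On the open set $M\setminus X$, the function $\phi$ is the constant $\lambda\tan(\lambda b)$, which tends to infinity as $b\to d$.
The functions $\kappa_{f_j}$ are bounded and do not depend on $b$.
So the third inequality holds when $b$ is close enough to $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}\label{SS:A}
Positive scalar curvature forces $n\geq2$, and we may treat the components of $X$ one at a time.
So let $X$ be connected.
We have $a_f\leq\epsilon<1$, and therefore
\[
    \kappa_f\geq\frac{n^2(1-\epsilon)}{4}>0\qquad\text{on }K.
\]
If $\partial X$ is empty, apply Theorem~\ref{T:B} on $X$ with $f_1=f$, $f_0$ constant and $\phi=0$.
Otherwise, choose $d$ with $\pi/(2\lambda_0)<d\leq\dist(K,\partial X)$, and take $f_0$, $f_1$ and $\phi$ from Lemmas~\ref{L:maps} and~\ref{L:potential}.
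Then $\lambda<\lambda_0$, so~\eqref{E:Phi} holds with
\[
    \delta=\min\Bigl\{\frac{n^2(1-\epsilon)}{4},\ \lambda_0^2-\lambda^2,\ 1\Bigr\}>0.
\]
By Theorem~\ref{T:B}, $\deg(f)=\deg(f_1)=\deg(f_0)=0$.
\qed

\subsection{Proof of Theorem~\ref{T:C}}\label{SS:C}
Apply Lemmas~\ref{L:maps} and~\ref{L:potential} with $d=\pi/(2\lambda_0)$.
Then $\Phi_j\geq0$ almost everywhere on $X$, and $\Phi_j\geq1$ on $M\setminus X$.
We make the first inequality strict by a conformal change.

For a smooth function $\psi$ on $M$, let $\tilde\Phi_j$ be the function in~\eqref{E:Phi} formed with the metric $e^{2\psi}g$ and the potential $e^{-\psi}\phi$.
With $\Delta=\operatorname{div}\operatorname{grad}$, the new scalar curvature is
\[
    e^{-2\psi}\bigl(\scal_g-2(n-1)\Delta\psi-(n-1)(n-2)\abs{\dd\psi}^2\bigr).
\]
The terms $a_{f_j}$ and $\phi^2$ are multiplied by $e^{-2\psi}$, and $\abs{\dd\phi}$ is replaced by $e^{-2\psi}\abs{\dd\phi-\phi\,\dd\psi}$.
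Hence
\begin{equation}\label{E:conformal}
    e^{2\psi}\tilde\Phi_j\geq\Phi_j-\frac n2\Delta\psi-\phi\abs{\dd\psi}-\frac{n(n-2)}{4}\abs{\dd\psi}^2.
\end{equation}
Choose a smooth function $\chi$ on $M$ with no critical point in $X$.
For instance, take a Morse function and move its critical points into $M\setminus X$ by a diffeomorphism of the connected manifold $M$.
Fix $k>0$ so large that
\[
    G\coloneqq\frac n2\bigl(k\abs{\dd\chi}^2+\Delta\chi\bigr)-\phi\abs{\dd\chi}>0\qquad\text{on }X.
\]
For $\psi=-se^{k\chi}$ with $s>0$, the right-hand side of~\eqref{E:conformal} equals $\Phi_j+ske^{k\chi}G+O(s^2)$, uniformly on $M$.
For small $s$, this has a positive lower bound almost everywhere, both on $X$ and on $M\setminus X$.
Theorem~\ref{T:B}, applied to $e^{2\psi}g$ and $e^{-\psi}\phi$, now gives $\deg(f)=0$.
\qed

\end{document}
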